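\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\title{Lagrangian fibrations on ordinary symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

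\begin{abstract}
By a theorem of Hwang, a smooth base of a Lagrangian fibration on a complex projective irreducible symplectic manifold is a projective space. We study the same problem in characteristic $p$, without assuming that anything lifts to characteristic zero.

For a Lagrangian fibration on an ordinary symplectic variety of dimension $2n$, we show in every characteristic that the base lifts modulo $p^2$ together with its Frobenius, and that the general fiber is an ordinary abelian variety. The lifting is built from $p$-th powers of Hamiltonian vector fields. By analyzing the monodromy of its canonical coordinates, we then prove Hwang's theorem for such varieties when $p>n^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bases of Lagrangian fibrations}

Let $k$ be an algebraically closed field. A \emph{symplectic variety} is a smooth projective variety $X/k$ of dimension $2n>0$ with a closed and everywhere nondegenerate $2$-form $\omega$. By a \emph{Lagrangian fibration} we mean a morphism
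\[
 f\colon X\ra B,\qquad f_*\cO_X=\cO_B,
\]
onto a normal projective variety of dimension $n$, whose general fiber is an abelian variety on which $\omega$ vanishes.

Suppose that $k=\mathbf{C}$, that $X$ is simply connected, and that $\omega$ spans $H^0(X,\Omega^2_X)$. Matsushita \cite{Mat} showed that $B$ is then a Fano variety of Picard rank one, and Hwang \cite{Hwa} proved that $B\simeq\PP^n$ if $B$ is smooth. Hwang's proof plays the affine structure given by the action coordinates against the minimal rational curves on $B$.

Neither tool is directly available in characteristic $p>0$. The action coordinates are period integrals, and the theory of minimal rational curves relies on generic smoothness at many points, starting with the existence of a single free rational curve. One can try to lift $X$ to characteristic zero, for instance by the results of Brantner and Taelman \cite{BT}. This requires hypotheses on the cohomology of $X$, and one still has to lift $f$ and $B$. We are thus led to the following problem.

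\begin{question}\label{q:main}
Let $f\colon X\to B$ be a Lagrangian fibration on a simply connected symplectic variety in characteristic $p$, with $B$ smooth of Picard rank one. Is $B$ a projective space?
\end{question}

The condition on the Picard rank is automatic as soon as the intersection form of $X$ satisfies a Fujiki relation (Remark~\ref{rmk:fujiki}). In this paper we answer Question~\ref{q:main} when $X$ is ordinary and $p$ exceeds an explicit bound depending only on $n$.

\subsection{Ordinarity and Frobenius liftings}

From now on $k$ has characteristic $p>0$, and $C$ denotes the Cartier operator.

\begin{defin}
A symplectic variety $(X,\omega)$ is \emph{ordinary} if $C(\omega)=c\,\omega$ for some $c\in k^\times$.
\end{defin}

If $\omega$ spans $H^0(X,\Omega^2_X)$, this just says that Frobenius is nonzero on $H^{2n}(X,\cO_X)$ (Lemma~\ref{lem:pf}). Ordinary K3 surfaces are examples, and so are their Hilbert schemes of points in odd characteristic.

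Our first result supplies a substitute for the action coordinates. It needs no assumption on $p$, on the singularities of $B$, or on the singular fibers.

\begin{thm}[Theorem~\ref{thm:lift} and Corollary~\ref{cor:ord}]\label{thm:A}
Let $f\colon X\to B$ be a Lagrangian fibration on an ordinary symplectic variety. Then:
\begin{enumerate}[(a)]
\item $B$ has a natural flat lifting over $W_2(k)$ to which its Frobenius morphism lifts,
\item the general fiber of $f$ is an ordinary abelian variety.
\end{enumerate}
\end{thm}

The construction is short. A function $h$ on $B$ has a Hamiltonian vector field on $X$, tangent to the fibers. Its $p$-th power is again tangent to the fibers, so it corresponds to a $1$-form $\xi(dh)$ on $B$. We show that
\[
 \xi(dh)=h^{p-1}dh+d\delta(h)
\]
for a regular function $\delta(h)$. This is the shape of the divided differential of a Frobenius lifting $h\mapsto h^p+p\,\delta(h)$.

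\subsection{Hwang's theorem in positive characteristic}

\begin{thm}[Theorem~\ref{thm:hwang}]\label{thm:B}
Let $f\colon X\to B$ be a Lagrangian fibration on a simply connected ordinary symplectic variety of dimension $2n$, with $B$ smooth of Picard rank one. If $p>n^{n-1}$ or $n\leq 2$, then $B\simeq\PP^n$.
\end{thm}

The proof has two steps. The forms fixed by $\xi$ define an $\FF_p$-structure on the tangent space of $B$ at a general point. The tangent directions of minimal rational curves fill out subspaces defined over $\FF_p$, and we deduce that there is an \'etale map $\PP^r\times S\to B$ with $r\geq1$ (\S\ref{s:curves}). It remains to exclude $r<n$. The fixed forms are logarithmic differentials of multivalued functions on $B$, and this lets us control their monodromy around the divisors where the family of projective spaces degenerates (\S\ref{s:mono}).

The idea of restricting the fixed forms of a Frobenius lifting to rational curves is due to Achinger, Witaszek, and Zdanowicz, who used it to treat Fano varieties of Picard rank one with nef tangent bundle \cite[\S6]{AWZ}. In characteristic zero, the reduction to linear families of tangent directions goes back to Hwang and Mok \cite{HM}. Our \S\ref{s:curves} also adapts arguments of Mori \cite{Mor}, Kebekus \cite{Keb}, and Araujo \cite{Ara}. The description of the fixed forms by multiplicative coordinates is that of \cite[\S8]{AZ}.

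\subsection{Cases not covered}

\emph{1.} We do not prove Theorem~\ref{thm:B} for $n\geq 3$ and $p\leq n^{n-1}$. For these primes, Theorem~\ref{thm:A} reduces it to the conjecture of \cite{AWZ} on varieties with a Frobenius lifting. The bound on $p$ enters only in Lemmas~\ref{lem:cusp} and~\ref{lem:model}.

\emph{2.} We say nothing about Question~\ref{q:main} for non-ordinary $X$. Theorem~\ref{thm:A}(b) fails for them: take the Kummer surface of $E\times E'$ with $E$ supersingular and $p>2$, fibered over $E'/\pm1$.

\emph{3.} We do not address whether $B$ is automatically smooth. For complex fourfolds, see \cite{HX}.

\subsection{Notation and conventions}

Varieties are integral, and `simply connected' refers to the \'etale fundamental group. We write $F$ for the absolute Frobenius. Differentials are taken over $k$ unless another base is indicated. A $p$-linear endomorphism $\xi$ of a vector bundle $E$ is \emph{invertible} if its linearization $F^*E\to E$ is an isomorphism. In this case the solutions of $\xi(\theta)=\theta$ form a finite \'etale $\FF_p$-vector space scheme, and \'etale locally they contain a basis of $E$.

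\section{Ordinary symplectic varieties}

\noindent
We use the standard properties of the Cartier operator \cite[0, \S2]{Ill}. It is defined on closed forms, is multiplicative, and satisfies $C(a^p)=a$ and $C(d\log x)=d\log x$. On a smooth variety its kernel consists of the locally exact forms. In a function field, the closed $1$-forms fixed by $C$ are the forms $d\log x$, and every closed $2$-form can be written as
\[
 \sum_i a_i^p\,d\log x_i\wedge d\log y_i+\sum_j du_j\wedge dv_j. \tag{$*$}
\]

\subsection{The Frobenius splitting}

The Pfaffian $\Pf(\eta)$ of a $2$-form on a $2n$-dimensional variety is its $n$-th divided power. If $\eta=\sum\eta_i$ with each $\eta_i$ a product of two $1$-forms, then
\[
 \Pf(\eta)=\sum_{i_1<\dots<i_n}\eta_{i_1}\wedge\dots\wedge\eta_{i_n}.
\]
For a symplectic variety $(X,\omega)$, the form $\nu=\Pf(\omega)$ trivializes the canonical bundle.

\begin{lemma}\label{lem:pf}
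We have $C(\nu)=\Pf(C(\omega))$. If $\omega$ spans $H^0(X,\Omega^2_X)$, then $(X,\omega)$ is ordinary if and only if Frobenius is nonzero on $H^{2n}(X,\cO_X)$.
\end{lemma}

\begin{proof}
Write $\omega$ as in $(*)$ and expand its Pfaffian. The terms containing a factor $du_j\wedge dv_j$ are exact, and $C$ maps the sum of the others to $\Pf(C(\omega))$. In particular, $C(\omega)=c\,\omega$ implies $C(\nu)=c^n\nu$. The second assertion follows, since $C$ on $H^0(X,\Omega_X^{2n})$ is Serre dual to Frobenius on $H^{2n}(X,\cO_X)$.
\end{proof}

Suppose that $(X,\omega)$ is ordinary. We rescale $\omega$ so that $C(\omega)=\omega$, and keep this normalization throughout. The additive map
\[
 \sigma\colon k(X)\ra k(X),\qquad \sigma(h)=C(h\nu)/\nu,
\]
preserves $\cO_X$ and satisfies $\sigma(a^ph)=a\sigma(h)$ and $\sigma(1)=1$. It is thus a Frobenius splitting of $X$. We shall use it to choose primitives.

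\begin{lemma}\label{lem:prim}
Let $h\in k(X)$, and suppose that $dh$ is regular on an open subset $V\subseteq X$. Then $h-\sigma(h)^p$ is regular on $V$.
\end{lemma}

\begin{proof}
As $C(dh)=0$, locally on $V$ we have $dh=dh'$ with $h'$ regular. Then $h-h'$ is a $p$-th power, and so $h-\sigma(h)^p=h'-\sigma(h')^p$.
\end{proof}

\subsection{Powers of symplectic vector fields}

We denote contraction and Lie derivative along a vector field $v$ by $i_v$ and $\Lie_v$. The next identity is a special case of one used by Bezrukavnikov and Kaledin \cite{BK}. We include a proof.

\begin{lemma}\label{lem:cartier}
Let $\eta$ be a closed rational $2$-form and $v$ a rational vector field such that $i_v\eta$ is closed. Then $i_{v^p}\eta$ is closed, and $C(i_{v^p}\eta)=i_vC(\eta)$.
\end{lemma}

\begin{proof}
Put $J=i_{v^p}-\Lie_v^{p-1}i_v$. We have $dJ+Jd=\Lie_{v^p}-\Lie_v^p=0$, so $J$ preserves both closed and exact forms. We claim that $C(J\eta)=i_vC(\eta)$ for every closed $2$-form $\eta$. Since $J$ is linear over $p$-th powers, $(*)$ reduces us to $\eta=\lambda\wedge\mu$ with $\lambda=d\log x$ and $\mu=d\log y$.

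Let $l=\lambda(v)$ and $m=\mu(v)$, so that $i_v\eta=l\mu-m\lambda$, $\Lie_v\lambda=dl$, and $\Lie_v\mu=dm$. The Leibniz rule and the congruence $\binom{p-1}{i}\equiv(-1)^i$ give
\[
 \Lie_v^{p-1}(l\mu-m\lambda)=v^{p-1}(l)\,\mu-v^{p-1}(m)\,\lambda
 +d\sum_{i=1}^{p-1}(-1)^i\,v^{p-1-i}(l)\,v^{i-1}(m).
\]
By Hochschild's formula, $\lambda(v^p)=v^{p-1}(l)+l^p$, and similarly for $\mu$. Hence $J\eta$ differs from $l^p\mu-m^p\lambda$ by an exact form, which proves the claim.

Finally, if $i_v\eta$ is closed, then $\Lie_vi_v\eta=0$, and so $J\eta=i_{v^p}\eta$.
\end{proof}

\section{The Frobenius lifting on the base}\label{s:lift}

\noindent
Let $f\colon X\to B$ be a Lagrangian fibration on an ordinary symplectic variety, and let $K=k(B)$.

\subsection{Construction}

For $\alpha\in\Omega^1_K$, define a rational vector field $v_\alpha$ on $X$ by $i_{v_\alpha}\omega=f^*\alpha$. The generic fiber $X_K$ is smooth and Lagrangian, and $H^0(X_K,\cO)=K$. Therefore $\alpha\mapsto v_\alpha$ is an isomorphism
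\[
 \Omega^1_K\simeq H^0(X_K,T_{X_K/K}).
\]
The Lie bracket on the right hand side is $K$-bilinear. It vanishes, since $[v_{dh},v_{dh'}]$ is the Hamiltonian vector field of $v_{dh}(f^*h')=0$. The formula
\[
 v_\alpha^p=v_{\xi(\alpha)}
\]
thus defines an additive, $p$-linear endomorphism $\xi$ of $\Omega^1_K$.

\begin{prop}\label{prop:xi}
\begin{enumerate}[(a)]
\item For $\alpha\in\Omega^1_K$, the form $\xi(\alpha)$ is closed and $C(\xi(\alpha))=\alpha$.
\item The operator $\xi$ is invertible on $\Omega^1_K$.
\item If $h$ is a regular function on an open subset $V\subseteq B$, then there is a regular function $\delta(h)$ on $V$ with $\xi(dh)=h^{p-1}dh+d\delta(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By $p$-linearity we may assume that $\alpha$ is exact. Lemma~\ref{lem:cartier} for $v=v_\alpha$ and $\eta=\omega$ then shows that $f^*\xi(\alpha)$ is closed and that $C(f^*\xi(\alpha))=f^*\alpha$. We conclude because $f^*$ is injective on forms and commutes with $d$ and $C$.

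(b) If $\alpha_1,\dots,\alpha_n$ is a basis of $\Omega^1_K$, then $C$ maps $\xi(\alpha_1)\wedge\dots\wedge\xi(\alpha_n)$ to $\alpha_1\wedge\dots\wedge\alpha_n\neq0$.

(c) By (a), we have $\xi(dh)=h^{p-1}dh+dc$ for some $c\in K$. The vector field $v_{dh}$ is regular on $f^{-1}(V)$, and hence so are its $p$-th power and the form $f^*dc$. By Lemma~\ref{lem:prim}, the function $f^*c-\sigma(f^*c)^p$ is regular on $f^{-1}(V)$. It is therefore the pullback of a regular function $\delta(h)$ on $V$, and $d\delta(h)=dc$.
\end{proof}

In particular, $\xi$ preserves $\Omega^1_B$ on the smooth locus of $B$. For smooth varieties, the passage from such an operator to a Frobenius lifting appears in \cite[Appendix]{MS}. Part (c) lets us carry it out at the singular points as well.

\begin{thm}\label{thm:lift}
The subsheaf
\[
 \cO_{\widetilde B}=\{(h,c)\in W_2\cO_B \mid h^{p-1}dh+dc=\xi(dh)\text{ in }\Omega^1_K\}
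\]
is the structure sheaf of a flat lifting of $B$ over $W_2(k)$. It is preserved by the Witt vector Frobenius, which lifts the Frobenius of $B$.
\end{thm}

\begin{proof}
Each side of the defining equation is an additive map $D\colon W_2\cO_B\to\Omega^1_K$ which kills $W_2(k)$ and satisfies $D(xy)=x_0^pD(y)+y_0^pD(x)$. Hence $\cO_{\widetilde B}$ is a sheaf of $W_2(k)$-algebras. By Proposition~\ref{prop:xi}(c), it surjects onto $\cO_B$.

The kernel consists of the vectors $(0,c)$ with $dc=0$. Since $B$ is normal, these are the vectors $(0,h^p)$ with $h\in\cO_B$. As $p\cdot(h,c)=(0,h^p)$, multiplication by $p$ identifies $\cO_B$ with this kernel, so $\cO_{\widetilde B}$ defines a flat lifting. Finally, both sides of the defining equation vanish on $(h^p,c^p)$.
\end{proof}

\subsection{First consequences}

\begin{cor}\label{cor:ord}
The general fiber of $f$ is an ordinary abelian variety.
\end{cor}

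\begin{proof}
For general $b\in B$, the map $\alpha\mapsto v_\alpha$ identifies the cotangent space at $b$ with the Lie algebra of $f^{-1}(b)$, and $\xi$ with the $p$-th power map. By Proposition~\ref{prop:xi}(b), the latter is bijective.
\end{proof}

\begin{remark}
Combined with \cite{BTLM}, Theorem~\ref{thm:lift} shows that a smooth base satisfies Bott vanishing in every characteristic: $H^j(B,\Omega^i_B\otimes L)=0$ for $j>0$ and $L$ ample.
\end{remark}

\section{Rational curves on the base}\label{s:curves}

\noindent
We keep the notation of \S\ref{s:lift}, and assume that $B$ is smooth and that $L=\omega_B^{-1}$ is ample. Let $U\subseteq B$ be the dense open subset on which $\xi$ is invertible. For $x\in U$, the vectors fixed by $\xi$ give an $\FF_p$-structure on the cotangent space at $x$, and hence on $T_xB$.

\subsection{Splitting types}

For a morphism $g\colon\PP^1\to B$, write $g^*T_B=\bigoplus\cO(a_i)$, and let $T^+(g)$ be the sum of the summands with $a_i>0$.

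\begin{lemma}[compare {\cite[\S6]{AWZ}}]\label{lem:free}
\begin{enumerate}[(a)]
\item If the image of $g$ meets $U$, then all $a_i\geq0$. If $g(t)=x\in U$, then $T^+(g)_t\subseteq T_xB$ is defined over $\FF_p$.
\item Let $\pi\colon\Sigma\to H$ be a $\PP^1$-bundle over a variety, and let $e\colon\Sigma\to B$ be a morphism such that the image of every fiber meets $U$. Then $\pi_*e^*\Omega^1_B$ is locally free and commutes with base change.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $F^*g^*\Omega^1_B\to g^*\Omega^1_B$ is injective. The largest degree $a$ of a summand of $g^*\Omega^1_B$ thus satisfies $pa\leq a$, and so $a\leq0$. Moreover, $\xi$ is injective on $H^0(\PP^1,g^*\Omega^1_B)$, hence bijective, so this space is spanned by fixed vectors. Its annihilator at $t$ is $T^+(g)_t$.

(b) Let $\mathfrak m$ be the ideal of a closed point of $H$, and let $\theta$ be a section of $e^*\Omega^1_B$ on the corresponding fiber, fixed by $\xi$. Applying $\xi^j$ to local extensions of $\theta$, we obtain an extension modulo $\mathfrak m^{[p^j]}$ which does not depend on the choices. These extensions are compatible as $j$ varies. By the theorem on formal functions and the proof of (a), the base change map for $\pi_*e^*\Omega^1_B$ is surjective. Now apply \cite[III, Theorem~12.11]{Har}.
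\end{proof}

\subsection{Curves of minimal degree}

Let $d$ be the least $L$-degree of a nonconstant map $\PP^1\to B$ whose image meets $U$. By Mori's theorem, every point of $B$ lies on a rational curve of degree at most $n+1$ \cite[V.1]{Kol}, so $d\leq n+1$. Maps of degree $d$ meeting $U$ are birational onto their images. Let $H$ be the space of such maps up to reparametrization, with universal family
\[
 \pi\colon\mathscr C\ra H,\qquad e\colon\mathscr C\ra B
\]
(see \cite[II.2]{Kol}). By Lemma~\ref{lem:free}(a) all these curves are free, so $e$ is smooth of relative dimension $d-2$. A curve through a point of $U$ cannot break, since a component through that point would have smaller degree. Thus $H_x=e^{-1}(x)$ is smooth and proper for $x\in U$.

The line bundle $\psi=\Omega^1_{\mathscr C/H}|_{H_x}$ has positive degree on every curve in $H_x$. Indeed, such a curve gives a ruled surface with a generically finite map to $B$ which contracts the marked section. This section has negative self-intersection by the Hodge index theorem, and its conormal bundle is the pullback of $\psi$.

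The following lemma and its proof are essentially due to Kebekus \cite[\S3]{Keb}.

\begin{lemma}\label{lem:cusp}
Suppose that $p>n+1$. For general $x\in U$, we have $dg(t)\neq0$ for all $(g,t)\in H_x$.
\end{lemma}

\begin{proof}
Suppose that an irreducible component $Z$ of the closed subset $\{dg(t)=0\}\subseteq\mathscr C$ dominates $B$. Note that $Z$ is finite over $H$. Consider the map $\mathscr C\times_HZ\to B$ given by evaluation on the first factor. Its source is irreducible of dimension $\dim Z+1$ and contains $Z$ as the diagonal. By counting dimensions, its fiber over a general $x\in U$ contains an irreducible curve which meets the diagonal without lying in it. This curve is finite over $H_x$.

Over its normalization $\Gamma$, we get a ruled surface $\pi\colon\Sigma\to\Gamma$, a map $e\colon\Sigma\to B$, and two distinct sections $s_0,s_1$ which meet. Here $s_0^2<0$, and the derivative of $e$ in the direction of the fibers vanishes along $s_1$.

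Let $I$ be the ideal of $s_1$, and let $\Sigma_1$ be the subscheme cut out by $I^2$. The projection $\pi$ gives a decomposition
\[
 \Pic\Sigma_1=\Pic\Gamma\oplus H^1(\Gamma,I/I^2).
\]
The vanishing of the derivative means that $e|_{\Sigma_1}$ factors through $\Gamma$, so $e^*L$ has no component in the second summand. Up to a pullback from $\Gamma$ we have $e^*L\simeq\cO(ds_0)$, and $d$ is invertible in $k$. Hence $\cO(s_0)|_{\Sigma_1}$ is the pullback of a line bundle $N$ on $\Gamma$, and
\[
 \pi_*\cO(s_0)\simeq\pi_*\bigl(\cO(s_0)|_{\Sigma_1}\bigr)\simeq N\oplus(N\otimes I/I^2).
\]
The first projection defines $s_1$, and the second defines a section $s_2$ disjoint from $s_1$.

Any two sections satisfy $s^2+s'^2=2\,s\cdot s'$. It follows that every section other than $s_0$ has positive self-intersection, and that $s_2^2=-s_1^2<0$. Thus $s_2=s_0$, which is absurd since $s_0$ meets $s_1$.
\end{proof}

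\subsection{A family of projective spaces}

\begin{prop}\label{prop:etale}
Suppose that $p>n+1$. There exist an integer $r\geq1$, a smooth variety $S$, and an \'etale morphism $\PP^r\times S\to B$.
\end{prop}

\begin{proof}
Choose a general $x\in U$ and a connected component $H'$ of $H_x$. By Lemma~\ref{lem:free}(b), the subspaces $T^+(g)_t\subseteq T_xB$ for $(g,t)\in H'$ define a morphism from $H'$ to a Grassmannian. By Lemma~\ref{lem:free}(a) its image is finite, so it is a single subspace $T$. Put $r=\dim T$. As $dg\colon\cO(2)\to g^*T_B$ is nonzero, we have $r\geq1$ and $d=\sum a_i\geq r+1$.

By Lemma~\ref{lem:cusp}, the tangent direction defines a morphism $\tau\colon H'\to\PP(T)$ with $\tau^*\cO(1)=\psi$. It is finite, since $\psi$ is positive on curves. Hence $d-2\leq r-1$, and so $d=r+1$. It is also smooth: the derivative of $g\mapsto dg(t)$ on the space of maps with $g(t)=x$ is the evaluation at $t$ of sections of $g^*T_B(-t)$, and its image is $T$. Since projective spaces are simply connected, $\tau$ is an isomorphism.

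The universal family $\pi\colon\Sigma\to H'\simeq\PP^{r-1}$ has a section with conormal bundle $\cO(1)$, so $\Sigma$ is the blow-up of $\PP^r$ at a point $o$. The evaluation $e$ contracts this section, and therefore factors through a morphism
\[
 j\colon\PP^r\ra B.
\]
This morphism is unramified at $o$ by Lemma~\ref{lem:cusp}. At a point $t'\neq t$ of the line given by $(g,t)$, the image of $dj$ contains the values at $t'$ of the sections of $g^*T_B$ vanishing at $t$. These span the $r$-dimensional space $T^+(g)_{t'}$. Thus $j$ is unramified everywhere.

Next, $\pi^*\pi_*e^*\Omega^1_B$ is a subbundle of $e^*\Omega^1_B$ of rank $n-r$. It is trivial, because its restriction to the marked section is the constant subspace $T^\perp$. So $j^*\Omega^1_B$ has $n-r$ everywhere independent sections. They map to zero in $H^0(\PP^r,\Omega^1_{\PP^r})=0$, and hence the normal bundle $N_j$ is trivial.

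It follows that $H^1(\PP^r,j^*T_B)=0$, so that $\Hom(\PP^r,B)$ is smooth at $j$, and that its tangent space surjects onto $H^0(\PP^r,N_j)$. Choose a smooth locally closed subvariety $S$ through $j$ whose tangent space maps isomorphically onto $H^0(\PP^r,N_j)$. Then $\PP^r\times S\to B$ is \'etale along $\PP^r\times\{j\}$, and we conclude by shrinking $S$.
\end{proof}

\section{Monodromy of the canonical coordinates}\label{s:mono}

\noindent
In \S\ref{ss:fixed} and \S\ref{ss:vert}, we keep the assumptions of \S\ref{s:curves} and suppose given an \'etale morphism
\[
 e\colon\PP^r\times S\ra B,\qquad 1\leq r<n.
\]
Put $Q=k(S)$, and embed the function field $Q(\PP^r)$ in an algebraic closure $\bar K$ of $K$. We write $\bar Q$ for the algebraic closure of $Q$ in $\bar K$.

\subsection{Fixed forms}\label{ss:fixed}

Extend $\xi$ to $\Omega^1_K\otimes_K\bar K$ by $p$-linearity, and let $M$ be the space of fixed vectors. It has dimension $n$ over $\FF_p$, and $M\otimes_{\FF_p}\bar K=\Omega^1_K\otimes_K\bar K$. The coordinates of its elements in a basis of $\Omega^1_K$ generate a finite Galois extension $K_M/K$. Let $G=\Gal(K_M/K)$.

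By Proposition~\ref{prop:xi}(a), every $\theta\in M\subseteq\Omega^1_{K_M}$ is closed and fixed by $C$. As in \cite[\S8]{AZ}, we can thus write
\begin{equation}\label{eq:dlog}
 \theta=d\log q,\qquad q\in K_M^\times.
\end{equation}

The operator $\xi$ preserves $H^0(\PP^r_Q,e^*\Omega^1_B)=\Omega^1_Q$ and is invertible there. Therefore
\[
 A=M\cap(\Omega^1_Q\otimes_Q\bar Q)
\]
has dimension $n-r$. For every sufficiently large finite extension $Q'\subseteq\bar Q$ of $Q$, with $K'=Q'(\PP^r)$, we have an exact sequence
\begin{equation}\label{eq:rel}
 0\ra A\otimes_{\FF_p}K'\ra\Omega^1_K\otimes_KK'\ra\Omega^1_{K'/Q'}\ra0.
\end{equation}
Our aim is to show that $G$ preserves $A$.

Let $D\subseteq B$ be a prime divisor, and let $\Omega$ be the stalk of $\Omega^1_B$ at its generic point. Let $w$ be an extension of $\operatorname{ord}_D$ to $\bar K$, with valuation ring $\cO_w$. We denote by $I_w\subseteq G$ the inertia group, consisting of the elements which preserve $w|_{K_M}$ and act trivially on its residue field. Call $w$ \emph{horizontal} if it is trivial on $Q$, and \emph{vertical} otherwise.

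\begin{lemma}\label{lem:int}
\begin{enumerate}[(a)]
\item We have $\Omega\otimes\cO_w\subseteq M\otimes_{\FF_p}\cO_w$.
\item Every $\theta\in M\cap(\Omega\otimes\cO_w)$ is fixed by $I_w$.
\item If $w$ is horizontal, then $A\subseteq\Omega\otimes\cO_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ be the least valuation of a coordinate of an element of $\Omega$ in a fixed basis of $M$. The operator $\xi$ preserves $\Omega$ and raises these coordinates to the $p$-th power. Thus $pm\geq m$, and so $m\geq0$.

(b) For $\gamma\in I_w$, the coordinates of $\gamma\theta-\theta$ in a basis of $\Omega$ have positive valuation. Applying $\xi$ multiplies their least valuation by at least $p$. As $\gamma\theta-\theta$ is fixed by $\xi$, it is zero.

(c) The elements of $A$ are sections of $e^*\Omega^1_B$ over $\PP^r_{\bar Q}$, and $w$ has a center on this scheme.
\end{proof}

\subsection{Vertical valuations}\label{ss:vert}

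A vertical valuation describes a degeneration of the projective spaces in our family. We shall use the reduced fiber theorem in the following form \cite[Tag~09IL]{Stacks}. Let $Y$ be a flat scheme of finite type over an excellent discrete valuation ring. After a suitable finite extension of the fraction field, the normalized base change of $Y$ is smooth over the base at the generic points of all its fibers.

\begin{lemma}\label{lem:model}
Suppose that $w$ is vertical and that $p>(r+1)^r$. One can choose $Q'$ in \eqref{eq:rel} so that the discrete valuation rings $R=\cO_w\cap Q'$ and $\cO=\cO_w\cap K'$ have the following properties:
\begin{enumerate}[(a)]
\item $\cO$ is a localization of a smooth $R$-algebra, and a uniformizer $\varpi$ of $R$ is a uniformizer of $\cO$,
\item the map $\Omega\otimes\cO\to\Omega^1_{\cO/R}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $Q'$, the residue field of $\cO$ has transcendence degree $n-1$ over $k$. Since $w$ is nontrivial on $Q'$, Abhyankar's inequality shows that the residue field $\kappa$ of $R$ has transcendence degree exactly $n-r-1$. Thus $R$ is a divisorial valuation ring, and in particular it is excellent.

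The morphism $\PP^r_{Q'}\to B_{Q'}$ is finite. Let $\mathscr P$ be the normalization of $B_R$ in $\PP^r_{Q'}$. It is finite over $B_R$ and flat over $R$, with generic fiber $\PP^r_{Q'}$. By the reduced fiber theorem, after enlarging $Q'$ we may assume that $\mathscr P$ is smooth over $R$ at the generic points of its special fiber.

The center $\zeta$ of $w$ on $\mathscr P$ lies in the special fiber and maps to the generic point of $D$. Its residue field therefore has transcendence degree at least $r$ over $\kappa$. Hence $\zeta$ is the generic point of a component $P$ of the special fiber, and $\cO=\cO_{\mathscr P,\zeta}$. This proves (a).

As $e$ is \'etale, $L$ pulls back to $\cO(r+1)$ on $\PP^r_{Q'}$. The special fiber of $\mathscr P$ thus has $L$-degree $(r+1)^r$. Since $L$ is ample, the finite map from $P$ onto its image in $B_\kappa$ has degree at most $(r+1)^r<p$, and so it is separable. This means that the map in (b) is surjective modulo $\varpi$, and we conclude by Nakayama's lemma.
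\end{proof}

\begin{prop}\label{prop:vert}
Suppose that $w$ is vertical and that $p>(r+1)^r$. Then $\gamma\theta-\theta\in A$ for all $\gamma\in I_w$ and $\theta\in M$. In particular, $I_w$ preserves $A$.
\end{prop}

\begin{proof}
Choose $Q'$ as in Lemma~\ref{lem:model}. By \eqref{eq:rel} and Lemma~\ref{lem:model}(b), the operator $\xi$ descends to $\Omega^1_{\cO/R}$.

We first show that it is invertible there. Pick $y_1,\dots,y_r\in\cO_{B,D}$ whose differentials form a basis of $\Omega^1_{\cO/R}$, and let $\partial_1,\dots,\partial_r$ be the dual derivations. They commute and satisfy $\partial_i^p=0$. By Proposition~\ref{prop:xi}(c), the product of the forms $\xi(dy_i)$ differs from the product of the forms $y_i^{p-1}dy_i$ by an exact form. The determinant of $\xi$ in this basis is therefore
\[
 c=(y_1\cdots y_r)^{p-1}+\sum_i\partial_i(b_i)\qquad\text{for some } b_i\in\cO.
\]
The operator $(\partial_1\cdots\partial_r)^{p-1}$ maps $c$ to $(-1)^r$ and preserves $\varpi\cO$. Hence $c$ is a unit.

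Next, consider the $\xi$-stable lattice $\Lambda=(A\otimes\cO)+(\Omega\otimes\cO)$ in $\Omega^1_K\otimes_KK'$. By Lemma~\ref{lem:int}(a), the kernel of $\Omega\otimes\cO\to\Omega^1_{\cO/R}$ lies in $A\otimes\cO$. We get an exact sequence
\[
 0\ra A\otimes\cO\ra\Lambda\ra\Omega^1_{\cO/R}\ra0,
\]
which shows that $\xi$ is invertible on $\Lambda$. Consequently $M\subseteq\Lambda\otimes\cO^{\rm sh}$, where $\cO^{\rm sh}\subseteq\cO_w$ is the strict henselization of $\cO$. In particular, $K_M$ lies in the fraction field of $\cO^{\rm sh}$.

Now write $\theta=d\log q$ as in \eqref{eq:dlog}, and put $u=\gamma(q)/q$. This is a unit at $w$, and $\prod_{i<m}\gamma^i(u)=1$, where $m$ is the order of $\gamma$. As $\gamma\in I_w$, the residue of $u$ is a root of unity, and hence lies in $k$. We can thus write $u=u_0+\varpi a$ with $u_0\in k^\times$ and $a\in\cO^{\rm sh}$. The image of $\gamma\theta-\theta=d\log u$ in $\Omega^1_{\cO/R}\otimes\cO^{\rm sh}$ is then $\varpi\,da/u$. Being divisible by $\varpi$ and fixed by $\xi$, it is divisible by all powers of $\varpi$, so it vanishes. By \eqref{eq:rel}, we have $\gamma\theta-\theta\in M\cap(A\otimes\bar K)=A$.
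\end{proof}

\subsection{Bases of Picard rank one}

\begin{thm}\label{thm:hwang}
Let $f\colon X\to B$ be a Lagrangian fibration on a simply connected ordinary symplectic variety of dimension $2n$, with $B$ smooth of Picard rank one. If $p>n^{n-1}$ or $n\leq2$, then $B\simeq\PP^n$.
\end{thm}

\begin{proof}
Since $f_*\cO_X=\cO_B$, the variety $B$ is simply connected and Frobenius split. The determinant of $\xi$ is a nonzero section of $\omega_B^{1-p}$. If it had no zeros, the fixed vectors of $\xi$ would trivialize $\Omega^1_B$. This is impossible, because a Frobenius split smooth projective variety with trivial tangent bundle has a finite \'etale cover by an abelian variety \cite{MS}. Thus $\omega_B^{-1}$ is ample. For $n\leq2$ we are done, by the classification of Fano curves and del Pezzo surfaces.

Let $n\geq3$, so that $p>n+1$. Proposition~\ref{prop:etale} gives an \'etale map $e\colon\PP^r\times S\to B$. If $r=n$, it is an isomorphism $\PP^n\simeq B$. Suppose that $r<n$. Then $A\neq0$, and $(r+1)^r\leq n^{n-1}<p$.

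By purity of the branch locus, $G$ is generated by the inertia groups $I_w$, with $D$ and $w$ varying. Each of them preserves $A$, by Lemma~\ref{lem:int}(b,c) if $w$ is horizontal and by Proposition~\ref{prop:vert} if $w$ is vertical. Hence $G$ preserves $A$.

Every prime divisor $D\subseteq B$ is ample, so some component of $e^{-1}(D)$ dominates $S$. Since $e$ is \'etale, this component also dominates $D$, and it gives a horizontal extension of $\operatorname{ord}_D$. The group $G$ preserves $A$ and permutes the extensions of $\operatorname{ord}_D$ to $K_M$ transitively. By Lemma~\ref{lem:int}(c), we therefore have $A\subseteq\Omega\otimes\cO_w$ for \emph{all} $D$ and $w$. By Lemma~\ref{lem:int}(b), $G$ acts trivially on $A$, and so
\[
 A\subseteq H^0(B,\Omega^1_B).
\]

Let $\theta\in A$. Since $C(\theta)=\theta$, we have $\theta=d\log q$ with $q\in K^\times$. As $\theta$ has no poles, $\operatorname{div}q=pE$ for a numerically trivial divisor $E$. Kodaira vanishing holds on the Frobenius split Fano variety $B$, and gives
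\[
 h^0(B,\cO_B(E))=\chi(B,\cO_B(E))=\chi(B,\cO_B)=1.
\]
Thus $E$ is principal, $q$ is a $p$-th power, and $\theta=0$. This contradicts $A\neq0$.
\end{proof}

\begin{remark}\label{rmk:fujiki}
Suppose that the divisor classes on $X$ satisfy a Fujiki relation $D^{2n}=c\cdot b(D,D)^n$, for a symmetric bilinear form $b$ with values in a field of characteristic zero. Then a smooth base $B$ has Picard rank one, by the argument of \cite{Mat}. Indeed, let $h$ be ample on $X$, and let $D$ be a pullback from $B$ with $D\cdot h^{2n-1}=0$. Then $b(D,D)=b(D,h)=0$, so $(h+tD)^{2n}$ does not depend on $t$. Thus $D^2\cdot h^{2n-2}=0$, and $D$ is numerically trivial by the Hodge index theorem.
\end{remark}

\begin{thebibliography}{BTLM97}

\bibitem[Ara06]{Ara}
Carolina Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006), 937--951.

\bibitem[AWZ21]{AWZ}
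Piotr Achinger, Jakub Witaszek, and Maciej Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem[AZ21]{AZ}
Piotr Achinger and Maciej Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021), 139--196.

\bibitem[BK08]{BK}
Roman Bezrukavnikov and Dmitry Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.

\bibitem[BT24]{BT}
Lukas Brantner and Lenny Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem[BTLM97]{BTLM}
Anders Buch, Jesper F. Thomsen, Niels Lauritzen, and Vikram Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

\bibitem[Har77]{Har}
Robin Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

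\bibitem[HM01]{HM}
Jun-Muk Hwang and Ngaiming Mok, \emph{Projective manifolds dominated by abelian varieties}, Math. Z. \textbf{238} (2001), 89--100.

\bibitem[Hwa08]{Hwa}
Jun-Muk Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. \textbf{174} (2008), 625--644.

\bibitem[HX22]{HX}
Daniel Huybrechts and Chenyang Xu, \emph{Lagrangian fibrations of hyperk\"ahler fourfolds}, J. Inst. Math. Jussieu \textbf{21} (2022), 921--932.

\bibitem[Ill79]{Ill}
Luc Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Keb02]{Keb}
Stefan Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem[Kol96]{Kol}
J\'anos Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~32, Springer, 1996.

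\bibitem[Mat99]{Mat}
Daisuke Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999), 79--83.

\bibitem[Mor79]{Mor}
Shigefumi Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem[MS87]{MS}
Vikram B. Mehta and Vasudevan Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M. V. Nori and V. Srinivas, Compositio Math. \textbf{64} (1987), 191--212.

\bibitem[Stacks]{Stacks}
The Stacks project authors, \emph{The Stacks project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
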